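# Three-Level Correlations of the Quantum Aharonov–Bohm Billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The levels of the circular and spherical Aharonov–Bohm (A-B) billiards are given by zeros of Bessel functions. We prove that their three-level correlation is Poissonian, with a power-saving error, after an average over the flux alone. The flux window may lie anywhere and may shrink like a power of the energy. In particular, the flux-averaged spacing distribution shows no level repulsion.

## I. INTRODUCTION

Aharonov and Bohm [1] showed that an enclosed magnetic flux acts on a quantum particle which never meets the field. In a billiard the flux moves the levels and leaves the classical orbits unchanged, so it is a natural parameter for spectral averages. Chuu and Lin [2] computed the Green's functions of the disk and the ball with a central flux line, and reduced both spectra to zeros of Bessel functions. Later work gives Pólya inequalities [3], uniform enclosures [4] and, at zero flux, an exact counting formula [5]. These results do not determine the statistics on the scale of the mean spacing, which Berry and Tabor [6] conjectured to be Poissonian.

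Poisson pair correlation is known for flat tori [7], tori with flux [8], three-dimensional boxes [9] and, on average, integrable quantum maps [10]. Higher correlations are known for Hamiltonians depending on a random function [11] and for tori of high dimension [12]. The closest result is that of Aistleitner, Blomer and Radziwiłł [13], who obtain the triple correlation of two-dimensional flat tori by averaging over the coefficients of the metric. We know of no published three-level result for the eigenvalues of a billiard with a curved wall.

Here we prove the Poisson law for three levels in both systems of Ref. [2], with the wall held fixed. The results are Eqs. (2.1), (3.2) and (4.1). The proof counts integer points of size $R$ within $1/R$ of a transcendental cone, just beyond the range of Huang's asymptotic formula [14]. As in Refs. [15], we attach a lattice to each small piece of the cone. We then use the height functions of Eskin, Margulis and Mozes [16], the nondivergence theorem of Kleinbock and Margulis [17] with an $\mathfrak{sl}_2$ argument in the manner of Shah [18], and the theta-series method of Buterus, Götze, Hille and Margulis [19]. Nearly parallel levels are treated by the broad–narrow decomposition of Bourgain and Guth [20].

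## II. LEVEL CORRELATIONS OF THE TWO-DIMENSIONAL A-B BILLIARD SYSTEM

At flux $\beta$ the levels of the disk of radius $a$ are labeled by $(n,k)\in\mathbb Z\times\mathbb N$ [2]. With $j_{\nu,k}$ the $k$th positive zero of $J_\nu$, put
$$
\nu=n+\beta,\qquad \lambda=\tfrac14 j_{|\nu|,k}^2,\qquad p=\nu/j_{|\nu|,k}.
$$
In natural units $\lambda=a^2(\mathcal E^2-m_0^2)/4$ for a relativistic particle of energy $\mathcal E$ and mass $m_0$, and $\lambda=m_0a^2\mathcal E/2$ for a nonrelativistic one. The mean spacing in $\lambda$ is one, and $ap$ is the classical impact parameter. Let $\varsigma(dp)=\frac2\pi\sqrt{1-p^2}\,dp$.

Take boxes $\mathcal B\subset[-A,A]^2$ and $\mathcal P\subset[-1,1]^3$ with sides parallel to the axes. Let $N_3(L,\beta)$ count the ordered triples of levels with distinct labels such that
$$
\lambda_1\le L,\qquad(\lambda_2-\lambda_1,\lambda_3-\lambda_1)\in\mathcal B,\qquad(p_1,p_2,p_3)\in\mathcal P .
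$$
We shall prove that *there is an absolute constant $c>0$ such that, uniformly in $\mathcal B$, $\mathcal P$ and all intervals $J$ of length at most one,*
$$
\boxed{\ \frac1L\int_JN_3(L,\beta)\,d\beta=|J|\,|\mathcal B|\,\varsigma^{\otimes3}(\mathcal P)+O_A(L^{-c}).\ }\tag{2.1}
$$
Thus the Poisson law holds on every flux window of length $L^{-c/2}$.

Below, $C$ and $c$ are positive absolute constants that may change from line to line. Implied constants may depend on $A$, and $e(x)=e^{2\pi ix}$. A large parameter $W$ will measure the distance from degenerate configurations.

### A. The levels and their cone

Write $\kappa=k-\frac14$ and $G(\theta)=(\sin\theta-\theta\cos\theta)/\pi$. If $x=j_{|\nu|,k}$ and $|\nu|=x\cos\theta$, the phase bounds of Ref. [4] give
$$
0<xG(\theta)-\kappa<\frac{3+2\cos^2\theta}{24\pi x\sin^3\theta}.\tag{2.2}
$$
For $1/W\le\theta\le\pi/2-1/W$, Debye's expansion with Olver's error bounds [21] shows that the upper bound is attained up to $O(W^Cx^{-2})$. In the coordinates $(\nu,\kappa)=X(\sigma\cos\theta,G(\theta))$, $\sigma=\pm1$, we therefore have
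$$
\lambda=\frac{X^2}4+b(\theta)+O\Big(\frac{W^C}X\Big),\qquad p=\sigma\cos\theta+O\Big(\frac{W^C}X\Big),\qquad d\nu\,d\kappa=\frac2\pi\sin^2\theta\,d\theta\,d\Big(\frac{X^2}{4}\Big),\tag{2.3}
$$
where $b(\theta)=(3+2\cos^2\theta)/(48\sin^4\theta)$.

We describe a triple by
$$
z=(z_0,\dots,z_5)=(\kappa_1,m_2,m_3,l_2,l_3,\nu_1),\qquad m_j=\nu_j-\nu_1,\quad l_j=\kappa_j-\kappa_1 .
$$
Then $z\in\mathcal Z+\beta e_5$ with $\mathcal Z=\mathbb Z^6-\frac14e_0$. A bar will denote the first five coordinates.

Fix the signs $\sigma_j$. Let $\gamma_j(\theta_j)\in\mathbb R^6$ be the point whose $j$th pair $(\nu_j,\kappa_j)$ is $(\sigma_j\cos\theta_j,G(\theta_j))$ and whose other two pairs vanish. With indices modulo 3, define
$$
\gamma=\sum_j\gamma_j,\qquad s_j=\frac{\sigma_j\theta_j}{\sin\theta_j},\qquad d_j=s_{j+1}-s_{j+2},\qquad
\xi=\sum_j\frac{d_j}{\sin\theta_j}(\pi\kappa_j+\sigma_j\theta_j\nu_j).
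$$
The linear form $\xi$ satisfies $\xi\gamma_j=\xi\gamma_j''=d_j$, $\xi\gamma_j'=0$ and $\xi e_5=\sum d_js_j=0$. Hence
$$
\xi\bar\gamma=\xi\,\partial_j\bar\gamma=0,\qquad \xi\,\partial_i\partial_j\bar\gamma=d_j\delta_{ij}.\tag{2.4}
$$

Call $\theta=(\theta_1,\theta_2,\theta_3)$ *regular* if every $\theta_j$ lies in $[1/W,\pi/2-1/W]$ and if $|\theta_i-\theta_j|\ge1/W$ whenever $i\neq j$ and $\sigma_i=\sigma_j$. Then $|d_j|\gg W^{-2}$. The $d_j$ are not all of one sign, because their sum is zero.

### B. An upper bound for lattice points near a cone

More generally, call a smooth pair $(\bar\gamma,\xi)$ on a cube $U\subset\mathbb R^3$ a *$W$-cone* if it satisfies (2.4) with $d_j$ not all of one sign, its $C^4$ norms are at most $W$, $|\bar\gamma|$ and $|d_j|$ are at least $1/W$, and the side of $U$ lies in $[1/W,1]$. The regular set is covered by $W^C$ cubes, each carrying a $W^C$-cone.

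Put $\varepsilon_j=\operatorname{sgn}d_j$ and
$$
Q(v)=2v_0v_4-\sum_{j=1}^3\varepsilon_jv_j^2,\qquad a_T=\operatorname{diag}(T^{-1},1,1,1,T).
$$
Up to sign, $Q$ has signature $(3,2)$. Let $\mathsf n_j$ send $e_0$ to $e_j$, send $e_j$ to $\varepsilon_je_4$, and annihilate the other basis vectors. Then $n(y)=\exp\sum y_j\mathsf n_j$ preserves $Q$.

Choose $\zeta(u)$ with $\xi\zeta=1$ and $C^2$ norm at most $W^C$, for instance $\xi^{\mathsf T}/|\xi|^2$. Form the matrices
$$
E(u)=\omega\,\big(\bar\gamma,\ |d_1|^{-1/2}\partial_1\bar\gamma,\ |d_2|^{-1/2}\partial_2\bar\gamma,\ |d_3|^{-1/2}\partial_3\bar\gamma,\ \zeta\big),\qquad g_T(u)=a_TE(u)^{-1},
$$
where the real scalar $\omega(u)$ makes $\det E=1$. The covectors $\bar\gamma^{\mathsf T},\partial_j\xi,\xi$ pair triangularly with these columns, so $\|E^{\pm1}\|\ll W^C$.

By (2.4), the part of $E^{-1}\partial_jE$ that is expanded under conjugation by $a_T$ is exactly $|d_j|^{1/2}\mathsf n_j$. Thus $\partial_jg_T=(-T|d_j|^{1/2}\mathsf n_j+O(W^C))g_T$. Integrating, we get for $T\ge W^C$ and bounded $y$
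$$
g_T(u')=\big[n(y)+O(W^C/T)\big]g_T(u),\qquad y_j=T|d_j(u)|^{1/2}(u_j-u_j').\tag{2.5}
$$

For a unimodular lattice $\Lambda$, let $\alpha_i(\Lambda)$ be the largest reciprocal covolume of a sublattice of rank $i$, and let $\alpha=\max_i\alpha_i$. By Minkowski's theorems, $\alpha(\Lambda)$ is comparable to the number of points of $\Lambda$ in the unit ball.

The following is proved in Sec. 5 of Ref. [16], for signature $(3,2)$. For each $\delta>0$ there are $S_0>1$, $b_0$ and $c_i>0$ such that $f=\sum_{i=0}^5c_i\alpha_i^{3/2}$ satisfies
$$
\int_{SO(Q)\cap SO(5)}f(a_{S_0}k\Lambda)\,dk\le\delta f(\Lambda)+b_0\quad\text{for all }\Lambda .
$$
Note that $f(g\Lambda)\le\|g^{-1}\|^8f(\Lambda)$ whatever the $c_i$ are.

The map $y\mapsto n(y)^{-1}\mathbb Re_0$ is a chart on the isotropic lines, on which the compact group acts transitively. If $k^{-1}\mathbb Re_0=n(y)^{-1}\mathbb Re_0$, then $n(y)k^{-1}$ is block upper triangular, so its conjugate by $a_{S_0}$ is bounded independently of $S_0$. The same inequality therefore holds, up to an absolute factor, for the average of $f(a_{S_0}n(y)\Lambda)$ over a fixed bounded box of $y$.

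Cut $U$ into cubes $U'$ of side about $W^{-C}$, on which each $d_j$ varies by a factor at most 2. For $T\ge W^C$, tile $U'$ by boxes with sides comparable to $1/(T|d_j|^{1/2})$. Applying (2.5) on each box gives
$$
\int_{U'}f(g_{S_0T}\Lambda)\,du\le C\delta\int_{U'}f(g_T\Lambda)\,du+Cb_0|U'| .
$$
Fix $\delta$ so that $C\delta\le\frac12$ and iterate, using the trivial bound for $T\le S_0W^C$. The result is
$$
\int_U\alpha(g_T(u)\Lambda)^{3/2}\,du\ll W^C\alpha(\Lambda)^{3/2}\qquad(T\ge1).\tag{2.6}
$$

It follows that, for $T\ge1$ and $0<\delta\le1$,
$$
\#\big\{z\in\Lambda:\ |z-T\rho\bar\gamma(u)|\le WT\delta\text{ for some }|\rho|\le W,\ u\in U\big\}\ll W^CT^3(1+T^2\delta)\,\alpha(\Lambda).\tag{2.7}
$$
Indeed, let $T'=\min(T,\delta^{-1/2})$. By Taylor's formula, each point counted satisfies $|g_{T'}(u')z|\ll W^CT/T'$ whenever $|u'-u|\le1/T'$. The count is thus $\ll W^CT'^3(T/T')^5\int_U\alpha(g_{T'}\Lambda)\,du'$, and (2.6) applies.

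### C. A Diophantine property of the billiard cone

Return to the cone of Sec. II A and take $\zeta=\bar\gamma_3/d_3$. We extend $E$ to $\mathbb R^6$ by removing the bars and adding the column $e_5$, and we let $a_Te_5=e_5$. Then $g_Te_5=e_5$.

We consider two spaces of forms: linear forms on $\mathbb R^6$, with distinguished element $P_0=v_5$, and quadratic forms on $\mathbb R^5$, with $P_0=Q$. Given $S,T\ge1$, call a regular $u$ *exceptional* if some nonzero form $P$ with integer coefficients, in either space, satisfies
$$
|P\circ g_T(u)^{-1}-qP_0|\le S^{-1/4}\quad\text{for some real }q\text{ with }|q|\le S^{1/16}.\tag{2.8}
$$
We claim that
$$
\operatorname{meas}\{u\text{ exceptional}\}\ll W^CS^{-c}.\tag{2.9}
$$

We recall two facts from Ref. [17]. A function $\varphi$ is *good* if, on every ball $B$ in its domain, the set where $|\varphi|<\delta\sup_B|\varphi|$ has measure at most $C\delta^c|B|$.

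* Near any point, the members of a finite-dimensional space of analytic functions are good with common constants (Proposition 3.4).
* Let $H(u)\in GL_N(\mathbb R)$ be defined on the dilated ball $3^NB$, and let $\rho\le1/N$. Suppose that for every nonzero decomposable integer multivector $\mathbf w$, the function $|H(u)\mathbf w|$ is good there and has supremum at least $\rho$ on $B$. Then $H(u)\mathbb Z^N$ contains a nonzero vector shorter than $\delta$ only on a fraction $O((\delta/\rho)^c)$ of $B$ (Theorem 5.2).

Write $E=E^\circ D$, where $E^\circ=(\gamma,\gamma_1',\gamma_2',\gamma_3',\gamma_3,e_5)$ and $D$ is diagonal with $\|D^{\pm1}\|\ll W^C$. Then $P_0\circ D^{-1}$ is proportional to $P^\circ=v_5$ or $P^\circ=2d_3v_0v_4-\sum d_jv_j^2$, respectively. Let $\Pi$ be the orthogonal projection onto $P^\circ$, and set
$$
H(u)P=|P^\circ|^2\big[S^{-1/8}\Pi+S^{1/8}(1-\Pi)\big]\big(P\circ E^\circ a_T^{-1}\big).
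$$
All minors of $H$ lie in one finite-dimensional space of functions analytic on $(-\pi,\pi)^3$, independent of $S$ and $T$. They are therefore good with absolute constants on small balls meeting $[0,\pi/2]^3$. Condition (2.8) implies $|H(u)P|\ll W^CS^{-1/16}$. So (2.9) follows once we show
$$
\sup_B|H\mathbf w|\gg W^{-C}|\mathbf w|\tag{2.10}
$$
for balls $B$ of radius $c/W$ centered in the regular set.

*Rank one.* The coefficient of $v_0$, or of $v_0^2$, gives $|HP|\gg W^{-C}|P(\gamma(u))|$. The entire function $P(\gamma(u))$ vanishes identically only if $P=0$. To see this, replace $u_j$ by $u_j+2\pi n_j$. This fixes $\nu_j$ and changes $\kappa_j$ by $-2n_j\cos u_j$. A polynomial vanishing at all these points vanishes for all $\kappa_j$ and an open set of $\nu_j$.

*Rank at least two.* The operator in square brackets does not contract these exterior powers. Give $v_0$ weight $1$, $v_4$ weight $-1$, and the other coordinates weight $0$. Composition with $a_T^{-1}$ multiplies a component of weight $r$ by $T^r$. Thus $|H\mathbf w|$ dominates $W^{-C}$ times the part of $\mathbf w\circ E^\circ$ of nonnegative weight.

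This part is not identically zero. Let $\mathbf w_r$ be the highest component of $\mathbf w\circ E$ that does not vanish identically on $B$. The weight $r+1$ component of $\partial_1(\mathbf w\circ E)$ shows that $\mathsf n_1$ annihilates $\mathbf w_r$. Now $\mathsf n_1$ and its transpose generate an $\mathfrak{sl}_2$ whose Cartan element measures the weight, and $\mathsf n_1$ is the raising operator. Hence $r\ge0$.

In both cases $|H\mathbf w|$ dominates $W^{-C}$ times a nonzero analytic function which is linear in $\mathbf w$ and independent of $S,T,W$. By compactness of the unit sphere, its supremum on each ball of a fixed finite cover of $[0,\pi/2]^3$ is $\gg|\mathbf w|$. Goodness then gives (2.10), and (2.9) is proved.

### D. The regular triples

Parametrize triples near the cone by
$$
z=\sum_jX_j\gamma_j(\theta_j),\qquad X_1=R\rho,\qquad X_j=R\rho+t_j/R\quad(j=2,3).
$$
Let $F(z)$ be a smooth function of $(\rho,\theta,t)$, supported where $\frac12\le\rho\le3$, $\theta$ is regular and $|t|\le W^C$. Let $w$ be smooth and supported in $[-3,3]$. Assume that the derivatives of order $i$ of both are $O_i(W^{C(i+1)})$. We show that
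$$
\int w(\beta)\sum_{z\in\mathcal Z}F(z+\beta e_5)\,d\beta=\int w\,d\beta\int F\,dz+O(W^CR^{2-c}).\tag{2.11}
$$
Let $S$ be a sufficiently small fixed power of $R$, let $M$ be a sufficiently small fixed power of $S$, and put $T=R/S$. We may assume that the factors $W^C$ below are less than $M$, since otherwise (2.11) is trivial with a larger $C$.

*Reduction to a quadric.* Take $\phi\in C_c^\infty(\mathbb R^3)$ of integral one. Then $F=T^3\int F_u\,du$, where $F_u=\phi(T(\theta-u))F$. Only points $u$ that are regular for $2W$ occur. Put $\theta=u+y/T$ and $v=g_T(u)z$, and let $r$ be the last row of $E(u)^{-1}$.

Modulo the vectors $\gamma_j'$ we have $e_5=\sum s_j\gamma_j$, which gives $r\gamma_2=-1/d_3$. Taylor's formula and (2.4) now yield, with errors $O(W^CS^3/R)$ in $C^1$,
$$
\begin{aligned}
&\omega v_0/S=\rho,\qquad \omega v_j/S=\rho|d_j|^{1/2}y_j\quad(j=1,2,3),\\
&\omega^2Q(\bar v)=2\rho(d_2t_2+d_3t_3),\qquad
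Rv_5-\tfrac12S^2\rho\sum_jy_j^2\,r\gamma_j''=-t_2/d_3 .
\end{aligned}
$$
The right sides define a triangular diffeomorphism of $(\rho,y,t)$ whose derivative and inverse derivative are $O(W^C)$. We invert it by the inverse function theorem.

Adding $\beta e_5$ to $z$ only adds $\beta$ to $v_5$, and the $\beta$ integration removes the shift in the last relation. Therefore
$$
R\int w(\beta)F_u(z+\beta e_5)\,d\beta=w(-v_5)\,\Psi_u\big(\bar v/S,Q(\bar v)\big)+O(S^C/R),\tag{2.12}
$$
with the error supported in $|v|\le W^CS$. Here $\Psi_u$ is smooth, is supported in a ball of radius $W^C$ and where $|v_0|/S\ge W^{-C}$, and obeys derivative bounds of the same kind as $F$. By (2.6) the total error is negligible. Since $T^3/R=R^2/S^3$, it suffices to bound by $W^CS^{3-c}$ the $u$-integral of
$$
\Big|\sum_{v\in g_T(u)\mathcal Z}w(-v_5)\Psi_u-\int w(-v_5)\Psi_u\,dv\Big|.\tag{2.13}
$$

Let $\Lambda$ be the projection of $g_T(u)\mathbb Z^6$ to $\mathbb R^5$. Applying (2.7) to the cone $Q=0$, with $(S,S^{-2})$ in place of $(T,\delta)$, bounds (2.13) by $W^CS^3\alpha(\Lambda)$. By (2.6), (2.9) and Hölder's inequality, we may discard all $u$ that are exceptional or have $\alpha(\Lambda)>M$.

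*The theta sums.* For the remaining $u$, write $g_T(u)\mathbb Z^6=\{(\bar v,\ell\bar v+n):\bar v\in\Lambda,\ n\in\mathbb Z\}$ with $\ell$ linear. Poisson summation in $n$ and Fourier inversion in $Q$ turn the sum in (2.13) into
$$
\sum_{h\in\mathbb Z}\hat w(h)\int\Theta_h(\tau)\,d\tau,\qquad
\Theta_h(\tau)=\sum_{\bar v\in\Lambda+v_*}\psi_\tau(\bar v/S)\,e\big(\tau Q(\bar v)-h\ell\bar v\big).
$$
Here $\psi_\tau$ is the Fourier transform of $\Psi_u$ in its last variable, and $v_*$ is the shift coming from $\mathcal Z$. By rapid decay we may restrict to $|h|,|\tau|\le M^2$.

For $|\tau|\le S^{-3/2}$ we apply Poisson summation over $\Lambda$. For $y^*$ in the dual lattice $\Lambda^*$, the form $hv_5+(y^*-h\ell)\bar v$ is integral on $g_T(u)\mathbb Z^6$. Since (2.8) fails, $|y^*-h\ell|>S^{-1/4}$ unless $(h,y^*)=0$. The gradient of $\tau Q$ is only $O(MS^{-1/2})$, so integration by parts removes every term except $(h,y^*)=0$. That term is $O(M^C|\tau|^{-5/2})$ for every $\tau$. Extending its $\tau$ integral to the whole line therefore gives the integral in (2.13), with error $O(M^CS^{9/4})$.

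For $S^{-3/2}\le|\tau|\le M^2$, squaring and Poisson summation give Weyl's inequality
$$
|\Theta_h(\tau)|^2\ll M^CS^5\mathcal N(\tau),\qquad
\mathcal N(\tau)=\#\{(y,y^*)\in\Lambda\times\Lambda^*:\ |y|\le S,\ |y^*-2\tau Qy|\le1/S\},
$$
where $Q$ also denotes the matrix of the form. We need two estimates for $\mathcal N$.

The first comes from Sec. 5 of Ref. [19]. Let $SL_2(\mathbb R)$ act on $\mathbb R^d\times\mathbb R^d$, and let $sd>2$. Then every lattice $\Delta$ satisfies
$$
\int_{SO(2)}\alpha(gk\Delta)^s\,dk\ll_{s,d}\alpha(\Delta)^s\|g\|^{sd-2}.
$$
We take $d=5$, $s=9/20$, $g=\operatorname{diag}(S,1/S)$, and shears of $\Lambda^*\times Q\Lambda$ for $\Delta$. Passing from the compact average to a unipotent one as in Sec. II B, we find
$$
\int_{|\tau|\le M^2}\mathcal N(\tau)^{9/20}\,d\tau\ll M^CS^{1/4}.\tag{2.14}
$$

The second estimate is
$$
\mathcal N(\tau)\le S^{5-1/100}.\tag{2.15}
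$$
If $|\tau|\le S^{-1/2}$, choosing first $y^*$ and then $y$ gives $\mathcal N\ll M^C(S|\tau|+1/(S|\tau|))^5\ll M^CS^{5/2}$.

Suppose that (2.15) fails for a larger $|\tau|$. Use a reduced basis of $\Lambda$, whose matrix and inverse are $O(M^C)$. Each $y$ has at most one partner $y^*$. For each $i$, some line parallel to the $i$th basis vector then contains $\gg M^{-C}S^{99/100}$ of the counted points $y$. Two of these differ by $q_i\ll M^CS^{1/100}$ steps.

With $q=q_1\cdots q_5\ll M^CS^{1/20}$, the matrix of $2q\tau Q$ in this basis is within $M^CS^{-19/20}$ of a symmetric integer matrix. That matrix is nonzero because $|\tau|\ge S^{-1/2}$. Hence (2.8) holds, a contradiction.

Combining (2.14) and (2.15), the integral of $|\Theta_h|$ over this range is
$$
\ll M^C\,S^{5/2}\,S^{(5-1/100)/20}\,S^{1/4}=M^CS^{3-1/2000}.
$$
This proves (2.11).

### E. The irregular triples

We first estimate how long two levels stay close as the flux varies. Watson's formula [22] can be written
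$$
\frac{\partial j_{\nu,k}}{\partial\nu}=s(j_{\nu,k},\nu),\qquad
s(x,\nu)=\int_0^\infty K_0(y)\frac{e^{-2\nu t}}{\cosh t}\,dy,\qquad \sinh t=\frac y{2x}.
$$
For $x\ge1$ and $0\le\nu\le2x$, differentiation under the integral gives $s\gg1$, $-\partial_\nu s\gg1/x$ and $|\partial_xs|\ll1/x$. Thus, for $m\ge1$ and large $R$, the difference $j_{\nu+m,k'}-j_{\nu,k}$ has derivative at most $-cm/R$ whenever it is $O(1/R)$ and $j_{\nu,k}\asymp R$. Consequently
$$
\operatorname{meas}\{\nu\ge0:\ R/2\le j_{\nu,k}\le3R,\ |j_{\nu+m,k'}-j_{\nu,k}|\ll1/R\}\ll1/m.\tag{2.16}
$$

Let $\langle\cdot\rangle$ be the mean over $(x,\beta)\in[R,2R]\times[0,1]$, and let $\|\cdot\|_3$ be the corresponding norm. Consider the levels in the window $|j_{|\nu|,k}-x|\le(4A+1)/R$. A triple counted by $N_3$ whose first zero lies in $[R,2R]$ belongs to this window for a set of $x$ of measure at least $1/R$. The flux integral of a number of such triples is therefore at most $R^2$ times their mean number in the window.

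In this subsection we define angles by $|\nu|=x\cos\theta$. This is possible because (2.2) gives $j_{|\nu|,k}>|\nu|+\frac32$. Let $Z_I$ count the levels in the window with $\nu\ge0$ and $\theta\in I$. Negative $\nu$ obey the same estimates, by $\beta\mapsto1-\beta$.

Fix $R^{-1/4}\le\vartheta\le\pi/2$. For $\theta\in[\vartheta/4,\vartheta]$, Eq. (2.2) gives
$$
\kappa=xG(\theta)+O\big(1/(R\vartheta^3)\big).\tag{2.17}
$$
Sums over $I$ will run over any family of disjoint intervals of length $\epsilon$ in $[\vartheta/4,\vartheta]$. Our aim is
$$
\sum_I\big\langle Z_I^3\,\mathbf 1_{Z_I\ge2}\big\rangle\ll\epsilon^{1/3}.\tag{2.18}
$$

*Pairs.* Each order has at most one zero in the window. Two levels in the same $I$ therefore have $1\le|m|\ll R\vartheta\epsilon$, and (2.17) gives $|l|\ll|m|$ and $k\ll R\vartheta^3$. By (2.16),
$$
Z_I\ll1+R\vartheta\epsilon,\qquad
\sum_I\langle Z_I(Z_I-1)\rangle\ll R^{-2}\cdot R\vartheta^3\cdot R\vartheta\epsilon=\vartheta^4\epsilon.\tag{2.19}
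$$
These bounds prove (2.18) when $R\vartheta^3\epsilon^{5/3}\le10$. Assume from now on the opposite inequality.

*Separated triples.* Split each $I$ into $K=2^{30}$ equal parts. Let $Y_I$ count the triples lying in three distinct, pairwise nonadjacent parts. Write $\theta_j=\theta_I+\epsilon u_j$, where $\theta_I$ is the left end of $I$, and define
$$
D_I\bar z=\Big(\frac{\kappa_1}{\vartheta^3},\ \frac{m_j}{\vartheta\epsilon},\ \frac{l_j+\theta_Im_j/\pi}{\vartheta\epsilon^2}\Big)_{j=2,3},\qquad
\gamma_I=D_I\bar\gamma,\qquad\xi_I=\frac{\xi D_I^{-1}}{\vartheta\epsilon^3}.
$$
On each product of three such parts, $(\gamma_I,\xi_I)$ is a $W_0$-cone in the variable $u$, with $W_0$ absolute. We check the three requirements.

1. The first entry of $\gamma_I$ is $G(\theta_1)/\vartheta^3\asymp1$. All entries are bounded with their derivatives, since $(\pi G+\theta_I\cos\theta)'=(\theta-\theta_I)\sin\theta$.
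2. The Hessian entries are $d_j/(\vartheta\epsilon)$. Their moduli are comparable to one, since $(\theta/\sin\theta)'\asymp\theta$.
3. The coefficients of $\xi_I$ are $u_jd_j/(\epsilon\sin\theta_j)$, $\pi d_j/(\epsilon\sin\theta_j)$ and $\pi\vartheta^2\epsilon^{-3}\sum_jd_j/\sin\theta_j$. Only the last needs comment. The sum is $\pm\det[1,\ s_j-1,\ 1/\sin\theta_j]$. The functions $(\theta/\sin\theta-1)/\vartheta^2$ and $\vartheta/\sin\theta$ are bounded with all derivatives in $\theta/\vartheta$. Taking divided differences shows that the determinant is $\vartheta(\epsilon/\vartheta)^3$ times a function bounded with its derivatives.

Put
$$
T=R\vartheta^{7/5}\epsilon^{6/5},\qquad\delta=(R\vartheta^2\epsilon)^{-2},\qquad\mu=\vartheta^{-8/5}\epsilon^{6/5}.
$$
Our assumption gives $T\ge1$ and $\delta\le1$. Also $T^2\delta\le\vartheta^{-4/5}$, since $\epsilon\le\vartheta$. By (2.17), every triple counted satisfies $D_I\bar z=x\gamma_I+O(R\delta)$. The vector $4(T/R)D_I\bar z$ belongs to the unimodular lattice
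$$
\Lambda_I=\mu\mathbb Z\oplus\mu^{-1/4}(\Delta_I\oplus\Delta_I),\qquad
\Delta_I=\big\{(\epsilon^{1/2}m,\ \epsilon^{-1/2}(l+\theta_Im/\pi)):\ m,l\in\mathbb Z\big\}.
$$
Let $r_I\le2$ be the shortest length in $\Delta_I$. Counting points in the unit ball gives
$$
\alpha(\Lambda_I)\ll(1+\mu^{-1})(1+\mu)\,r_I^{-2}\ll\epsilon^{-6/5}r_I^{-2}.
$$
A shortest vector has either $m=0$, or $1\le|m|\le2\epsilon^{-1/2}$ and $|l|\ll|m|$. Since the $\theta_I$ are $\epsilon$-separated,
$$
\sum_Ir_I^{-2}\ll\frac1\epsilon+\sum_{m,l}\frac1{\epsilon m^2}\sum_I\frac1{1+(\theta_I/\pi+l/m)^2/\epsilon^2}\ll\frac{\log(4/\epsilon)}\epsilon .
$$
For a given $\bar z$, Eq. (2.16) confines $\nu_1$ to a set of measure $O(1/(R\vartheta\epsilon))$, and $x$ is then confined to a set of measure $O(1/R)$. Hence (2.7) yields
$$
\sum_I\langle Y_I\rangle\ll\frac{T^3\vartheta^{-4/5}}{R^3\vartheta\epsilon}\sum_I\alpha(\Lambda_I)\ll\vartheta^{12/5}\epsilon^{2/5}\log\frac4\epsilon\ll\epsilon^{1/3}.\tag{2.20}
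$$

*Induction on the scale.* Call a part $I'$ of $I$ heavy if $Z_{I'}\ge Z_I/(2K)$. If three heavy parts are pairwise nonadjacent, then $Z_I^3\le(2K)^3Y_I$. Otherwise there are at most four heavy parts, and one of them has $Z_{I'}\ge Z_I/8$. Treating $Z_I\le8$ separately, we obtain
$$
Z_I^3\mathbf 1_{Z_I\ge2}\le16Z_I(Z_I-1)+(2K)^3Y_I+512\sum_{I'\subset I}Z_{I'}^3\mathbf 1_{Z_{I'}\ge2}.
$$
Since $512K^{-1/3}=\frac12$, Eqs. (2.19) and (2.20) carry (2.18) from $\epsilon/K$ to $\epsilon$ with the same sufficiently large constant. This proves (2.18).

*Summation over the angles.* Levels with $\theta\le\vartheta$ have $k\ll R\vartheta^3$, and each $k$ occurs at most once in the window because $s\gg1$. So $Z_{(0,\vartheta]}\ll R\vartheta^3$ and $\langle Z_{(0,\vartheta]}\rangle\ll\vartheta^3$. In particular $\langle Z^3_{(0,R^{-1/4}]}\rangle\ll R^{-1/4}$. Likewise $\langle Z_{[\pi/2-\eta,\pi/2]}\rangle\ll\eta$, since there $\nu\ll\eta R$.

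Apply (2.18) to dyadic blocks and to the last interval, and use Minkowski's inequality. If $Z$ is the total number of levels in the window, then
$$
\|Z\|_3\ll1,\qquad\|Z_{(0,\eta]}\|_3+\|Z_{[\pi/2-\eta,\pi/2]}\|_3\ll\eta^{1/9}+R^{-1/12}.
$$

Take $W\le R^{1/5}$ and $\eta=100/W$. By Hölder's inequality, the triples with an angle within $\eta$ of $0$ or $\pi/2$ have mean number $O(W^{-1/9})$. Any other irregular triple has two levels of the same sign in one interval of length $4/W$, taken from one of $O(\log W)$ families of the above kind. Each family contributes at most
$$
3\big\langle Z^2\max_IZ_I\mathbf 1_{Z_I\ge2}\big\rangle\ll W^{-1/9},
$$
by (2.18) and Hölder's inequality. Therefore
$$
\int_0^1\#\{\text{irregular triples with first zero in }[R,2R]\}\,d\beta\ll R^2W^{-1/10}.\tag{2.21}
$$

### F. The correlation function

For regular triples, (2.3) gives
$$
\lambda_j-\lambda_1=\tfrac12\rho t_j+b(\theta_j)-b(\theta_1)+O(W^C/R).
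$$
By periodicity we may take $J\subset[0,2]$. Bound the indicator of $J$, and that of the regular triples being counted with first zero in $[R,2R]$, from above and below by functions smoothed on the scale $1/W$ in $\beta$, $\rho$, $\theta$ and the two differences. These functions are admissible in (2.11), with $2W$ in place of $W$.

By the Jacobian in (2.3), the main terms in (2.11) equal $|J||\mathcal B|\varsigma^{\otimes3}(\mathcal P)$ times the length of the $\lambda_1$ range, up to $O(R^2/W)$. With (2.21), the total error is
$$
O\big(R^2W^{-1/10}+W^CR^{2-c}\big).
$$
We choose $W$ to be a small power of $R$ and sum over $R=2^{-i}\sqrt L$, $i\ge0$. Bounded $R$ contribute $O(1)$. This proves Eq. (2.1). ∎

## III. LEVEL CORRELATIONS OF THE THREE-DIMENSIONAL A-B BILLIARD SYSTEM

In the ball with a flux line along a diameter, the levels are $\lambda=j_{\nu,k}^2/4$ with $\nu=l+|m+\beta|+\frac12$, where $l\ge0$ and $m\in\mathbb Z$ [2]. By periodicity let $0<\beta<1$. The orders that occur are
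$$
\nu=N+\tfrac12+\beta\qquad\text{and}\qquad\nu=N+\tfrac32-\beta,\qquad N=0,1,2,\dots,\tag{3.1}
$$
and each arises from $N+1$ pairs $(l,m)$. We call the $N+1$ states with the same order and the same $k$ a multiplet.

The orders (3.1) are exactly $|n+\beta+\frac12|$ with $n\ne-1$. The multiplets of the ball are thus the levels of the disk at flux $\beta+\frac12$, with the single order below $\frac12$ removed. Triples containing that order are irregular, so (2.21) bounds them. Hence *Eq. (2.1) holds unchanged for the multiplets of the spherical billiard.*

We can also count states with their multiplicities. A multiplet contains $2\sqrt\lambda\,|p|+O(1)$ states, so a triple of multiplets has weight $8\lambda_1^{3/2}|p_1p_2p_3|+O(1+\lambda_1)$. The leading weight is a superposition of indicators of boxes, and $\int|p|\,\varsigma(dp)=4/(3\pi)$.

Let $N_3^{\rm ball}(L,\beta)$ count the ordered triples of states from three different multiplets with $\lambda_1\le L$ and differences in $\mathcal B$. The uniformity of (2.1) gives
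$$
\int_JN_3^{\rm ball}(L,\beta)\,d\beta=|J|\,|\mathcal B|\int_0^L\Big(\frac{8\sqrt\lambda}{3\pi}\Big)^3d\lambda+O_A(L^{5/2-c}).\tag{3.2}
$$
The integrand is the cube of the Weyl density of the ball, as it would be for independent multiplets.

## IV. CONCLUDING REMARKS

We have shown that both A-B billiards obey the Berry–Tabor law for three levels on every flux window of length $L^{-c/2}$. This also gives a lower bound on the number of small nearest-neighbor spacings.

Let $J=J_L$ be any windows with $L^{-c/2}\le|J|\le1$. Choose $(\lambda_0,\beta)$ uniformly in $[0,L]\times J$, and let $N(I)$ count the levels of the disk, or the multiplets of the ball, in $\lambda_0+I$. By Weyl's law, which holds uniformly in $\beta$ by the counting bounds of Ref. [4], $\langle N(I)\rangle\to|I|$. By (2.1), the third factorial moments tend to their Poisson values.

Put $N=N((0,s])$ and $Y=N((s,s+H])/H$. Then $\langle Y\rangle\to1$ and $\limsup\langle Y^3\rangle\le(1+2/H)^3$. Since $|Y-1|^3\le Y^3-3Y+2$, we get $\limsup\|Y-1\|_3\ll H^{-1/3}$. Moreover $\langle N(N-1)Y\rangle\to s^2$, and $N(N-1)$ has bounded moment of order $3/2$. Hölder's inequality and $H\to\infty$ give $\langle N(N-1)\rangle\to s^2$ for every $s$.

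Let $n(s)$ be the number of successors of a level within distance $s$, and average over $\lambda\le L$ and $\beta\in J$. The last limit says that $2\int_0^s\langle n(s')\rangle\,ds'\to s^2$. By monotonicity, $\langle n(s)\rangle\to s$. Equation (2.1) gives $\limsup\langle n(n-1)\rangle\le s^2$. Finally $n-\frac12n(n-1)\le\mathbf 1_{n\ge1}\le n$. The flux-averaged proportion $P_L(s)$ of spacings not exceeding $s$ therefore satisfies
$$
s-\tfrac12s^2\le\liminf_{L\to\infty}P_L(s)\le\limsup_{L\to\infty}P_L(s)\le s.\tag{4.1}
$$
Every limiting spacing distribution thus has slope one at the origin, as the Poisson law $1-e^{-s}$ does, and at least half of the spacings are at most the mean.

Some averaging is necessary in a statement that holds at every flux, because the levels pair up at $\beta=0$ and $\beta=\frac12$. We have not proved the three-level law at an individual flux, nor the correlations of four or more levels. The exponent $c$ is small and has not been optimized.
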